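\documentclass[reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,mathtools,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notations*}{Notations}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eul}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\Iso}{Iso}

\begin{document}

\title[Wave breaking for the mCH equation]{The modified Camassa--Holm equation on a nonzero background: every zero of the momentum leads to wave breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the lifespan of solutions of the modified Camassa--Holm (mCH) equation
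\[
m_t+\left((u^2-u_x^2)m\right)_x=0,\qquad m\coloneqq u-u_{xx},
\]
whose initial momentum $m_0$ is bounded, H\"older continuous, and does not die out as $x\to-\infty$. This covers constant, step-like, periodic and almost periodic backgrounds. The existing large-time theory assumes that $m_0$ has no zeros. We prove that this assumption is necessary: if $m_0$ vanishes at a single point, with or without a change of sign, then the solution breaks in finite time. No condition is imposed on the size or the slope of the data, or on the number of zeros. A quantitative form of the result shows that positivity of $m_0$ is not sufficient for global existence. For periodic data we determine the interior of the set of global data. It consists of the momenta without zeros for which half of the central spectral gap is longer than all the positive gaps together.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

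The subject of this paper is the Cauchy problem for the modified Camassa--Holm (mCH) equation,
\begin{subequations}\label{mCH}
\begin{alignat}{3}
&m_t+\left((u^2-u_x^2)m\right)_x=0,&\quad&m\coloneqq u-u_{xx},&\quad&t>0,\ x\in\R,\label{mCH-a}\\
&u(x,0)=u_0(x),&&&&x\in\R,
\end{alignat}
\end{subequations}
for bounded $u_0$ on a nonzero background. We take the word background in a wide sense. The initial momentum $m_0\coloneqq u_0-u_0''$ is bounded and uniformly H\"older continuous, and
\begin{equation}\label{NB}
\liminf_{x\to-\infty}\int_x^{x+R}|m_0(x')|\dd x'>0\quad\text{for some }R>0.
\end{equation}
Examples are the data with $u_0-1\in H^s(\R)$, $s>\frac52$, step-like data with a nonzero left limit, and nonzero periodic or almost periodic data together with their decaying perturbations. We ask which of these data give solutions that exist for all $t>0$.

For the Camassa--Holm (CH) equation $m_t+(um)_x+u_xm=0$ \cite{CH93}, this question was answered by McKean \cite{M98,M04}: breaking occurs exactly when some positive momentum lies to the left of some negative momentum. Liu, Luo and Yin \cite{LLY26} have recently proved the criterion for all $H^s$ data, $s>\frac52$, on a nonzero constant background and on the circle. (The ``modified'' equation also treated in \cite{LLY26} is a Miura transform of the CH equation, and is different from \eqref{mCH-a}.) In these two settings a CH solution is global if and only if $m_0$ does not change sign. In particular, zeros of a nonnegative momentum are harmless.

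Equation \eqref{mCH-a} goes back to Fokas, Fuchssteiner, Olver and Rosenau \cite{F95,Fu96,OR96}, and its Lax pair to Schiff and Qiao \cite{S96,Q06}. Its solutions break when $m$ becomes unbounded. Local well-posedness and breaking were studied in \cite{GLOQ13,FGLQ13,LOQZ14,CLQZ15,CGLQ16,GL18}, in some cases for momenta of both signs. The criteria in these papers are sufficient conditions, which require the initial data to satisfy a quantitative inequality at some point.

On the background $1$, Boutet de Monvel, Karpenko and Shepelsky represented the solution through a Riemann--Hilbert problem \cite{BKS20} and computed its large-time asymptotics in the solitonless case \cite{BKS22}. Solitons were included in \cite{YTL22}, the transition zones were analyzed in \cite{XYZ23}, step-like data were treated in \cite{KST23}, and global existence was considered in \cite{YFL22}. All of this theory assumes $m_0>0$, because it uses $\int m\dd x$ as a new space variable. To our knowledge, it has remained open whether there are global solutions that violate this assumption.

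We show that there are none. Our results are the following.
\begin{enumerate}[(a)]
\item
\emph{If $m_0$ satisfies \eqref{NB} and vanishes at some point, then the solution breaks in finite time} (Theorem~\ref{th:main}). This is the counterpart of McKean's breaking theorem. Unlike in the CH case, no change of sign is needed.
\item
The momentum of a global solution obeys a quantitative lower bound (Theorem~\ref{th:lower}). As a consequence, some smooth, positive, solitonless data break (Remark~\ref{rem:positive}).
\item
A periodic momentum $m_0\in H^1$ has a neighborhood consisting of global data if and only if it has no zeros and
\[
\sum_{n\geq1}(\lambda_{2n}-\lambda_{2n-1})<\lambda_0,
\]
where $\lambda_0<\lambda_1\leq\lambda_2<\dots$ are the positive periodic and antiperiodic eigenvalues of the spatial Lax equation (Theorem~\ref{th:periodic}).
\end{enumerate}

The proof of (a) supposes that the solution is global and derives a contradiction from its large-time behavior along characteristics. When $m_0$ changes sign, the spectral problem is not self-adjoint and we have no bound on $u$ that is uniform in time. What remains available are two Weyl functions at imaginary values of the spectral parameter, which stay in $(-1,1)$ whatever the sign of $m_0$. They are constructed in Section~\ref{sec:2}. In Section~\ref{sec:3} we treat two cases, a momentum of one sign on a left half-line and a momentum that changes sign recurrently, and we reduce general data to these cases by taking limits of translates. Sections~\ref{sec:2} and~\ref{sec:3} use no inverse spectral theory. Section~\ref{sec:4} proves (c) by combining (a) with classical results on periodic Hill and Dirac operators.

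\begin{notations*}
$C_b$ is the space of bounded continuous real functions on $\R$, and $C_b^1\coloneqq\{f\in C_b: f'\in C_b\}$. For $0<\gamma\leq1$, $C_b^{0,\gamma}$ consists of the $f\in C_b$ with $\sup_{x\neq x'}|f(x)-f(x')|/|x-x'|^\gamma<\infty$. The \emph{mass} of an interval is the integral of the momentum over it. We write $\osc_Bf\coloneqq\sup_Bf-\inf_Bf$ and $\T\coloneqq\R/\Z$. The positive constants $C$ and $c$ may change from line to line.
\end{notations*}

\section{Reduction to Riccati equations along characteristics}\label{sec:2}

By a \emph{solution} on $[0,T)$ we mean a continuous function $m$, bounded on $\R\times[0,T']$ for every $T'<T$, which satisfies \eqref{mCH-a} in the sense of distributions with $u=\frac12\eul^{-|\cdot|}*m$. The usual strong solutions belong to this class. No bound uniform in $T'$ is assumed. We have
\[
(u+u_x)(x)=\int_x^\infty\eul^{x-x'}m(x')\dd x',\qquad(u-u_x)(x)=\int_{-\infty}^x\eul^{x'-x}m(x')\dd x'.
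\]

We pass to Lagrangian coordinates, as in \cite{GLOQ13,GL18}. The velocity $u^2-u_x^2$ has the continuous $x$-derivative $2u_xm$, which is bounded on compact time intervals. Its flow $X(\alpha,t)$, $X(\alpha,0)=\alpha$, therefore consists of $C^1$ diffeomorphisms, and \eqref{mCH-a} says that $m(X,t)J=m_0$, where $J\coloneqq X_\alpha$. Set
\[
p\coloneqq(u+u_x)(X,t),\quad q\coloneqq(u-u_x)(X,t),\quad P\coloneqq\int_0^tp\dd s,\quad Q\coloneqq\int_0^tq\dd s,\quad W\coloneqq P-Q.
\]
Then $X_t=pq$ and
\begin{equation}\label{lagr}
p_\alpha=Jp-m_0,\qquad q_\alpha=m_0-Jq,\qquad J_t=m_0(p-q),\qquad J=1+m_0W>0.
\end{equation}
The functions $p$, $q$, $J$, $1/J$ and $X-\alpha$ are bounded on compact time intervals. The function $W$ solves
\begin{equation}\label{ODE}
W_t=\int_\alpha^\infty\eul^{-\int_\alpha^\beta(1+m_0W)}m_0(\beta)\dd\beta-\int_{-\infty}^\alpha\eul^{-\int_\beta^\alpha(1+m_0W)}m_0(\beta)\dd\beta,\qquad W|_{t=0}=0.
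\end{equation}
Conversely, a solution of \eqref{ODE} in $C_b$ with $\inf_\alpha(1+m_0W)>0$ gives a solution of \eqref{mCH} through $X=\alpha+\int_0^tpq\dd s$ and $m(X,t)=m_0/J$.

The right-hand side of \eqref{ODE} is bounded and Lipschitz on each set $\{W\in C_b:1+m_0W\geq c\}$. Hence every $m_0\in C_b$ has a unique maximal solution, with a lifespan $T^*\in(0,\infty]$. If $T^*<\infty$, then $J$ is not bounded away from zero on $\R\times[0,T^*)$. Since $J_t=2u_xmJ$, this forces
\[
\limsup_{t\to T^*}\|m(\cdot,t)\|_\infty=\infty,
\]
and we say that the solution \emph{breaks}. If $T^*=\infty$, we call $m_0$ \emph{global}. This property is invariant under translations. It is also invariant under $m_0\mapsto am_0$, $a\in\R\setminus\{0\}$, because $am(x,a^2t)$ is a solution whenever $m$ is.

\begin{proposition}\label{p:limit}
If $m_0\in C_b$ is global and $m_0(\cdot+x_n)\to m_*$ locally uniformly, then $m_*$ is global.
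\end{proposition}

\begin{proof}
By \eqref{lagr}, the functions $W$, $W_t$, $W_\alpha$ and $1/J$ are bounded on $\R\times[0,T]$ for every $T$. A subsequence of $W(\alpha+x_n,t)$ thus converges locally uniformly to a function $W_*$, with $1+m_*W_*\geq c(T)$ for $t\leq T$. By dominated convergence, $W_*$ solves the integrated form of \eqref{ODE} with $m_*$ in place of $m_0$.
\end{proof}

The equations in the next proposition are Riccati forms of the Lax pair of \cite{S96,Q06}. The functions $w$ and $\tilde w$ correspond to an imaginary spectral parameter, and $\varphi$ to a real one.

\begin{proposition}\label{p:riccati}
Let $m_0\in C_b$ be global and let $\tau,\lambda>0$.
\begin{enumerate}[\rm(i)]
\item
There are $C^1$ functions $w,\tilde w\colon\R\times[0,\infty)\to(-1,1)$ such that
\begin{subequations}\label{ric}
\begin{alignat}{2}
w_\alpha&=-Jw+\tfrac\tau2m_0(1-w^2),&\qquad\tau w_t&=q-\tfrac2\tau w-pw^2,\label{ric-w}\\
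\tilde w_\alpha&=J\tilde w-\tfrac\tau2m_0(1-\tilde w^2),&\tau\tilde w_t&=-p+\tfrac2\tau\tilde w+q\tilde w^2.\label{ric-tw}
\end{alignat}
\end{subequations}
\item
If $m_0\geq0$ on $(-\infty,\beta]$ and $\alpha<\beta$, then
\[
w(\beta,t)\geq\eul^{X(\alpha,t)-X(\beta,t)}\tanh\Bigl(\frac\tau2\int_\alpha^\beta m_0\Bigr).
\]
\item
If $m_0$ is uniformly continuous, then $m_0w(\cdot,0)\to|m_0|$ uniformly on $\R$ as $\tau\to\infty$.
\item
There is a real $C^1$ function $\varphi$ on $\R\times[0,\infty)$ such that
\begin{equation}\label{phi}
\varphi_\alpha=\lambda m_0-J\sin\varphi,\qquad\lambda\varphi_t=-(p+q)+(p-q)\cos\varphi+\tfrac2\lambda\sin\varphi.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
(i) With $w=\tanh(\theta/2)$, the first equation in \eqref{ric-w} becomes
\begin{equation}\label{theta}
\theta_\alpha+J\sinh\theta=\tau m_0.
\end{equation}
Fix $t$. As $\alpha$ increases, the set $|\sinh\theta|\leq\tau\|m(\cdot,t)\|_\infty$ is invariant, and any two solutions approach each other at an exponential rate of at least $\inf J$. So \eqref{theta} has exactly one bounded solution. The operator $\partial_\alpha+J\cosh\theta\colon C_b^1\to C_b$ is invertible, and $t\mapsto J(\cdot,t)$ is a $C^1$ curve in $C_b$. By the implicit function theorem, $t\mapsto\theta(\cdot,t)$ is a $C^1$ curve in $C_b^1$.

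Let $\mathcal D\coloneqq\tau w_t-q+\frac2\tau w+pw^2$. Differentiating in $\alpha$ and using \eqref{lagr}, we find $\mathcal D_\alpha=-(J+\tau m_0w)\mathcal D$. Equivalently, the bounded function $\mathcal D/(1-w^2)$ is annihilated by $\partial_\alpha+J\cosh\theta$. Hence $\mathcal D=0$. The construction of $\tilde w$ is the same, since the differential equations in \eqref{lagr} keep their form under $(\alpha,t,p,q)\mapsto(-\alpha,-t,q,p)$.

(ii) Write \eqref{theta} as $\theta_\alpha+b\theta=\tau m_0$, where $b=J\sinh\theta/\theta\geq J$. Integration from $-\infty$ shows that $w\geq0$ on $(-\infty,\beta]$. On $[\alpha,\beta]$, the function $\hat w\coloneqq\eul^{X-X(\alpha,t)}w\geq w$ then has derivative at least $\frac\tau2m_0(1-\hat w^2)$. The claim follows by comparison.

(iii) Let $\eta>0$. There is $d>0$ such that $m_0(\alpha)\geq2\eta$ implies $m_0\geq\eta$ on $[\alpha-d,\alpha]$. On this interval, at $t=0$, we have $\theta_\alpha\geq\tau\eta/2$ whenever $\sinh\theta\leq\tau\eta/2$. Since $\|\theta(\cdot,0)\|_\infty=\mathrm O(\ln\tau)$, it follows that $\sinh\theta(\alpha,0)\geq\tau\eta/2$ for large $\tau$. Thus $w(\cdot,0)\to1$ uniformly on $\{m_0\geq2\eta\}$, and likewise $w(\cdot,0)\to-1$ uniformly on $\{m_0\leq-2\eta\}$. Elsewhere $0\leq|m_0|-m_0w\leq4\eta$.

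(iv) Solve the second equation in \eqref{phi} on the line $\alpha=0$, and then the first one for each $t$. By \eqref{lagr}, the defect $\mathcal D$ of the second equation satisfies $\mathcal D_\alpha=-(J\cos\varphi)\mathcal D$. It vanishes at $\alpha=0$, hence everywhere.
\end{proof}

Equations \eqref{lagr} and \eqref{ric-w} give the conservation law
\begin{equation}\label{law}
\left(\tfrac\tau2J+\tfrac{\tau^2}2m_0w\right)_t=(pw)_\alpha,
\end{equation}
both sides being equal to $m_0\bigl(\frac\tau2p(1-w^2)-w\bigr)$.

\section{Large-time analysis of the Riccati equations}\label{sec:3}

\subsection{Momentum of one sign on a half-line}\label{ss:half}

In this subsection $m_0\in C_b$ is global and, for some $R\geq0$,
\begin{equation}\label{H}
m_0\geq0\ \text{ on }(-\infty,0],\qquad\int_{x_1}^{x_2}m_0\geq x_2-x_1-R\quad\text{for }x_1<x_2\leq0.
\end{equation}
Nothing more is assumed on $(0,\infty)$, and all constants depend only on $R$ unless stated otherwise. For $\alpha\leq0$ we have $q>0$ and, by Proposition~\ref{p:riccati}(ii),
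\begin{equation}\label{w-pos}
w(\alpha,t)>0,\qquad w(\alpha,0)\geq\eul^{-R-1}\tanh\tfrac12\quad\text{if }\tau\geq1.
\end{equation}
We control neither the sign nor the size of $p$. We therefore work with combinations of \eqref{ric} from which $p$ drops out.

\begin{proposition}\label{p:Q}
There is $\kappa=\kappa(R)\in(0,1]$ such that $Q(\beta,t)\geq\kappa t-1$ for all $\beta\leq0$ and $t\geq0$.
\end{proposition}

\begin{proof}
Take $\tau=1$ and work on $\alpha\leq0$. The bounded function $\rho\coloneqq q-2w$ satisfies
\begin{equation}\label{rho}
\rho_\alpha=-J\rho+m_0w^2,
\end{equation}
so $\rho\geq0$. Put $Y\coloneqq1+w+w\tilde w\in(1,3)$. By \eqref{ric},
\[
pw=\frac\rho w-(\ln w)_t,\qquad pw=\frac{q(1+\tilde w+w\tilde w^2)-2w}{Y}-(\ln Y)_t.
\]
Together with \eqref{w-pos}, these identities give
\begin{equation}\label{flux}
\int_0^s\rho\dd s'-C\leq\int_0^spw\dd s'\leq3Q(\cdot,s)+\ln3.
\end{equation}

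Fix $\beta$ and $t$, and put $M\coloneqq Q(\beta,t)+1$. Choose an interval $I=[\alpha_0,\beta]$ of mass $M$; by \eqref{H}, $|I|\leq M+R$. Let $\alpha\in I$ and $s\leq t$. Integrating \eqref{law} over $[\alpha,\beta]\times[0,s]$, and using the lower bound \eqref{flux} at $\alpha$ and the upper bound at $\beta$, we get
\begin{equation}\label{CM}
X(\beta,s)-X(\alpha,s)+2\int_0^s\rho(\alpha,s')\dd s'\leq CM.
\end{equation}

In particular, $X(I,s)$ can be cut into at most $C_1M$ intervals of length at most $1$. Those of mass at least $\mu\coloneqq1/(2C_1)$ carry a total mass of at least $M/2$. Cut each of them into three consecutive parts of equal mass. On the second part, $w\geq\eul^{-1}\tanh(\mu/6)$ by Proposition~\ref{p:riccati}(ii). Then \eqref{rho} gives $\rho\geq c$ on the third part. Hence $\int_I\rho(\alpha,s)m_0(\alpha)\dd\alpha\geq cM$ for every $s\leq t$. Integrating in $s$ and using \eqref{CM}, we obtain $cMt\leq CM^2$, which is the claim.
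\end{proof}

On $\alpha\leq0$ introduce the positive functions
\[
f\coloneqq\frac1w-1,\qquad g\coloneqq1-\tilde w.
\]
The growth of $Q$ makes one combination of them unstable in time. A global solution must therefore start on the right side of a threshold.

\begin{proposition}\label{p:threshold}
Let $\tau\geq2/\kappa$ and $K\coloneqq4\eul/\kappa$. If $\alpha\leq0$ and $m_0(\alpha)>0$, then
\[
g(\alpha,0)\leq f(\alpha,0)+K/\tau.
\]
\end{proposition}

\begin{proof}
Fix $\alpha$. Let $S\coloneqq\frac12(w^{-1}+\tilde w)>0$ and $D\coloneqq S^{-1}-1$, so that $g-f=2(1-S)$. By \eqref{ric},
\[
\frac{S_t}{S}=\frac2{\tau^2}-\frac q\tau\Bigl(\frac1w-\tilde w\Bigr),\qquad\text{where}\quad\frac1w-\tilde w=\frac2w-2S\geq2(1-S).
\]
Since $q>0$, it follows that
\[
D_t\geq G_tD-\frac2{\tau^2},\qquad G(t)\coloneqq\frac{2Q(\alpha,t)}{\tau}-\frac{2t}{\tau^2}.
\]
Proposition~\ref{p:Q} gives $G\geq\kappa t/\tau-1$, and therefore
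\[
D(t)\eul^{-G(t)}\geq D(0)-\frac2{\tau^2}\int_0^\infty\eul^{-G}\dd s\geq D(0)-\frac{K}{2\tau}.
\]

Suppose that the claim is false. Then $D(0)\geq1-S(0)>K/(2\tau)$, so $0<f<2S\leq C'\eul^{-G}$ for all $t$, with some $C'<\infty$. Thus $f$ is bounded. Moreover $\int_0^\infty qf\dd t<\infty$, because $q=\frac\tau2G_t+\frac1\tau$. Now \eqref{ric-w} can be written as
\[
W_t=p-q=\tau f_t+qf(2+f)-\frac2\tau(1+f).
\]
Hence $W(\alpha,t)+2t/\tau$ is bounded above, and $W(\alpha,t)\to-\infty$. This contradicts $1+m_0(\alpha)W>0$.
\end{proof}

Proposition~\ref{p:threshold} involves only the initial data. Roughly, it says that the averages of $1/m_0$ over intervals of mass $1/\tau$ can increase only by a bounded amount from one interval to the next. Iterating over the scales gives the following bound.

\begin{theorem}[lower bound for the momentum]\label{th:lower}
Let $m_0\in C_b$ be global and satisfy \eqref{H}. For every $\eps>0$ there is $c=c(R,\eps)>0$ such that
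\begin{equation}\label{lower}
\int_{-h}^0m_0\dd x\geq c\,h^{1+\eps},\qquad0<h\leq1.
\end{equation}
In particular, if $|m_0(x)-m_0(0)|\leq C_0|x|^\gamma$ on $[-1,0]$ with $\gamma>0$, then $m_0(0)\geq c(R,C_0,\gamma)>0$.
\end{theorem}

\begin{proof}
We work at $t=0$, where $\alpha=x$ and $J=1$, on the half-line $x\leq0$. Put $y(x)\coloneqq-\int_x^0m_0\leq0$, so that $|x|\leq R+|y|$ by \eqref{H}. The function
\[
Z(\sigma)\coloneqq\int_{-\infty}^0\eul^{\sigma y-x}\dd x,\qquad\sigma\geq2,
\]
is nonincreasing, and $Z(2)\leq\eul^{2R}$. Let $\sigma\geq\sigma_0\coloneqq2/\kappa$ and $\tau\geq2\sigma$. The function $f$ is bounded by \eqref{w-pos}, and \eqref{ric} gives
\begin{equation}\label{fg}
f_x=1+f-\tau m_0\bigl(f+\tfrac12f^2\bigr),\qquad g_x=-1+g+\tau m_0\bigl(g-\tfrac12g^2\bigr).
\end{equation}

We first bound $f(0)$ from above. By \eqref{fg} and Proposition~\ref{p:threshold}, $(f+g)_x\leq f+g+Km_0$. Integrate this from $x$ to $0$ and use Proposition~\ref{p:threshold} again. Wherever $m_0(x)>0$, we get
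\[
f(0)\leq\eul^{-x}\bigl(2f(x)+K/\tau+K|y(x)|\bigr).
\]
We average this inequality against the probability measure $\sigma\eul^{\sigma y}m_0\dd x$. The first equation in \eqref{fg} implies $(\eul^{\sigma y-x}f)_x\leq\eul^{\sigma y-x}\bigl(1-(\tau-\sigma)m_0f\bigr)$, whence
\[
(\tau-\sigma)\int_{-\infty}^0\eul^{\sigma y-x}m_0f\dd x\leq Z(\sigma).
\]
In the other two terms we use $\eul^{-x}\leq\eul^{R+|y|}$. The result is
\begin{equation}\label{f-up}
f(0)\leq\frac{4\sigma}{\tau}Z(\sigma)+\frac C\sigma.
\end{equation}
For a lower bound, note that $(1-w)_x\geq1-(1+\tau m_0)(1-w)$ by \eqref{ric-w}. Therefore
\begin{equation}\label{f-down}
f(0)\geq1-w(0)\geq\int_{-\infty}^0\eul^{x+\tau y}\dd x\geq\eul^{-2R}Z(\tau+2)\geq\eul^{-2R}Z(2\tau).
\end{equation}

Put $F(\sigma)\coloneqq\sigma Z(\sigma)$ and take $2\tau=N\sigma$. Then \eqref{f-up} and \eqref{f-down} give
\[
F(N\sigma)+N\leq C_2\bigl(F(\sigma)+N\bigr),\qquad\sigma\geq\sigma_0,\quad N\geq4,
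\]
where $C_2$ does not depend on $N$. Given $\eps\in(0,1)$, choose $N$ with $N^\eps\geq C_2$ and iterate. Since $Z$ is monotone, we obtain $Z(\sigma)\leq C_\eps\sigma^{\eps-1}$ for all $\sigma\geq\sigma_0$.

Let $\mu\coloneqq\int_{-h}^0m_0$. If $\mu>1/\sigma_0$, there is nothing to prove. Otherwise $h/\eul\leq Z(\sigma)$ whenever $\sigma\geq\sigma_0$ and $\sigma\mu\leq1$, so $h\leq C_\eps\mu^{1-\eps}$. As $\eps$ is arbitrary, this proves \eqref{lower}. For the last assertion, take $\eps=\gamma/2$ to get $m_0(0)\geq ch^{\gamma/2}-C_0h^\gamma$, and choose $h$ small.
\end{proof}

\subsection{Momentum with recurrent changes of sign}\label{ss:signs}

In this subsection we suppose that $m_0\in C_b$ is uniformly continuous and global, and that there are $\delta,R>0$ for which
\begin{equation}\label{S}
\max_Bm_0\geq2\delta\quad\text{and}\quad\min_Bm_0\leq-2\delta\quad\text{for every interval }B=[x-R,x],\ x\leq0.
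\end{equation}
Our aim is a contradiction. Divide $(-\infty,0]$ into consecutive cells $I_1,I_2,\dots$ of length $6R$. By uniform continuity there is $d>0$ such that each cell contains three disjoint intervals of length $d$ on which, from left to right,
\begin{equation}\label{three}
m_0\leq-\delta,\qquad m_0\geq\delta,\qquad m_0\leq-\delta.
\end{equation}
Constants may now depend on $m_0$, but not on the cell or on time.

For a cell $I$ define
\[
\ell(s)\coloneqq1+\int_IJ\dd\alpha,\qquad a(s)\coloneqq1+\int_I(|p|+|q|)J\dd\alpha,\qquad A(t)\coloneqq\int_0^ta(s)\dd s\geq t.
\]
We assume $t\geq1$. From $(J^2)_t=2m_0(p-q)J$ we get $\int_IJ(\alpha,s)^2\dd\alpha\leq CA(t)$ for $s\leq t$. Hence
\begin{equation}\label{ell}
\ell(s)\leq C\sqrt{A(t)},\qquad s\leq t.
\end{equation}
Also, by \eqref{lagr}, for every interval $B\subset I$,
\begin{equation}\label{osc}
\osc_Bp(\cdot,s)\leq\int_B(|p|J+|m_0|)\dd\alpha\leq Ca(s).
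\end{equation}
We first show that the two changes of sign in \eqref{three} make $P$ much smaller than $A$, unless the cell becomes very long.

\begin{proposition}\label{p:cell}
For every $\eps>0$ there are $C_\eps$ and $t_\eps$ such that, for every cell $I$,
\[
\int_I|m_0(\alpha)P(\alpha,t)|\dd\alpha\leq\eps A(t)+C_\eps\,\ell(t)\sqrt{A(t)},\qquad t\geq t_\eps.
\]
\end{proposition}

\begin{proof}
We write $A=A(t)$. The parameters $\lambda$ and $\tau$ below are chosen in terms of $t$ and are kept fixed on $[0,t]$.

\smallskip\noindent\emph{Step} (i). We show that there is a number $\bar P$, depending on $I$ and $t$, such that
\begin{equation}\label{Pbar}
\int_I|m_0|\,|P(\alpha,t)-\bar P|\dd\alpha\leq C\ell(t)\sqrt A.
\end{equation}
By \eqref{phi} and \eqref{lagr},
\[
2m_0p=-\lambda m_0\varphi_t+\bigl(J(1+\cos\varphi)\bigr)_t+J\varphi_t\sin\varphi+\tfrac2\lambda m_0\sin\varphi,
\]
and $|\varphi_t|\leq\frac2\lambda(|p|+|q|)+\frac2{\lambda^2}$. The $\alpha$-derivative of $\varphi(\alpha,t)-\varphi(\alpha,0)$ is at most $J(\alpha,t)+1$ in modulus, so the oscillation of this difference on $I$ is at most $C\ell(t)$. Fix $\alpha_0\in I$ and put $\bar P\coloneqq-\frac\lambda2\bigl(\varphi(\alpha_0,t)-\varphi(\alpha_0,0)\bigr)$. Integrating in time and using \eqref{ell}, we bound the left-hand side of \eqref{Pbar} by
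\[
C\bigl(\lambda\ell(t)+\ell(t)+A/\lambda+t\sqrt A/\lambda^2\bigr).
\]
The choice $\lambda=\sqrt A$ gives \eqref{Pbar}.

\smallskip\noindent\emph{Step} (ii). Let $\Theta=\Theta(t)\coloneqq A+\sup_{I\times[0,t]}|P|$. We show that for every large integer $n$ there is $t_n$ such that
\begin{equation}\label{Pbar-small}
|\bar P|\leq C\Theta/n+Cn^2\ell(t)\sqrt\Theta,\qquad t\geq t_n,
\end{equation}
with $C$ independent of $n$.

Cut each of the first two intervals in \eqref{three} into $n$ equal pieces. Choose a piece $B_-$ of the first and a piece $B_+$ of the second such that $\int_0^t\int_{B_\pm}|p|J\dd\alpha\dd s\leq A/n$. By \eqref{osc},
\begin{equation}\label{osc-small}
\int_0^t\osc_{B_\pm}p\dd s\leq CA/n.
\end{equation}
Let $\alpha_\pm$ be the midpoints of $B_\pm$. From \eqref{Pbar} and \eqref{osc-small} we get
\begin{equation}\label{Ppm}
|P(\alpha_\pm,t)-\bar P|\leq CA/n+Cn\,\ell(t)\sqrt A.
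\end{equation}

Put $\tau\coloneqq n^2\sqrt\Theta$ and $\eta\coloneqq\delta d/(6n)$. Take a smooth nonincreasing function $\psi$ with $\psi=1$ on $(-\infty,-\eta]$, $\psi=0$ on $[\eta,\infty)$ and $|\psi'|\leq1/\eta$. For $0\leq s\leq t$ define
\[
\chi(\alpha,s)\coloneqq\psi\Bigl(\int_{\alpha_\pm}^\alpha m_0+\frac{2}{\tau^2}P(\alpha_\pm,s)\Bigr),\qquad\alpha\in B_\pm,
\]
and let $\chi=1$ between $B_-$ and $B_+$ and $\chi=0$ elsewhere. The shift $2\tau^{-2}|P|$ is at most $2n^{-4}\leq\eta$ for large $n$, whereas $|\int_{\alpha_\pm}^\alpha m_0|\geq3\eta$ at the ends of $B_\pm$. So $\chi$ is $C^1$, rises from $0$ to $1$ on $B_-$, and falls from $1$ to $0$ on $B_+$. Using $\int_{\alpha_\pm}^\alpha m_0$ as the variable of integration on $B_\pm$, we find
\begin{equation}\label{shift}
\frac{\tau^2}2\int\bigl(\chi(\alpha,t)-\chi(\alpha,0)\bigr)|m_0|\dd\alpha=-P(\alpha_-,t)-P(\alpha_+,t).
\end{equation}

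Consider $\mathcal F(s)\coloneqq\int\chi\,\bigl(\frac\tau2J+\frac{\tau^2}2m_0w\bigr)\dd\alpha$. On $B_\pm$ we have $\tau^2m_0\chi_s=2p(\alpha_\pm,s)\chi_\alpha$. Therefore \eqref{law} gives
\[
\mathcal F'(s)=\frac\tau2\int\chi_sJ\dd\alpha+\sum_\pm\int_{B_\pm}\bigl(p(\alpha_\pm,s)-p\bigr)w\,\chi_\alpha\dd\alpha.
\]
By \eqref{osc}, $|p(\alpha_\pm,s)|\int_{B_\pm}J\leq Ca(s)\ell(s)$. In view of \eqref{ell}, the first term is thus at most $Ca(s)\ell(s)/(\tau\eta)\leq Ca(s)/n$ in modulus. The second is at most $\sum_\pm\osc_{B_\pm}p$ in modulus. Hence
\[
|\mathcal F(t)-\mathcal F(0)|\leq CA/n.
\]

At time $t$ we use only $m_0w\leq|m_0|$. At time $0$, Proposition~\ref{p:riccati}(iii) and $\tau\geq\sqrt t$ give $\int_I(|m_0|-m_0w)\dd\alpha\leq n^{-5}$ for $t\geq t_n$, uniformly in the cell. So
\[
\mathcal F(t)\leq\frac\tau2\ell(t)+\frac{\tau^2}2\int\chi(\cdot,t)|m_0|,\qquad\mathcal F(0)\geq\frac{\tau^2}2\int\chi(\cdot,0)|m_0|-\frac{\Theta}{n}.
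\]
With \eqref{shift}, this yields
\[
P(\alpha_-,t)+P(\alpha_+,t)\leq C\Theta/n+n^2\ell(t)\sqrt\Theta.
\]
By \eqref{Ppm}, $\bar P$ is bounded above as in \eqref{Pbar-small}. For the lower bound, apply the same argument to the solution $-m$ and the last two intervals in \eqref{three}. This changes the signs of $P$ and $\bar P$ and leaves $\ell$, $A$, $\Theta$ unchanged.

\smallskip\noindent\emph{Step} (iii). It remains to replace $\Theta$ by $A$. By \eqref{ell}, \eqref{osc} and \eqref{Pbar}, $\sup_I|P(\cdot,t)|\leq|\bar P|+CA$. Apply \eqref{Pbar-small} with one fixed, sufficiently large $n$. Using \eqref{ell} again, we get
\[
\sup_I|P(\cdot,t)|\leq\tfrac12\Theta(t)+C\sqrt{A(t)\Theta(t)},\qquad t\geq t_n.
\]
The right-hand side is nondecreasing in $t$, and $P$ is bounded on $\R\times[0,t_n]$. Thus $\Theta\leq A+C+\frac12\Theta+C\sqrt{A\Theta}$, and so $\Theta\leq CA$. Inserting this in \eqref{Pbar-small}, now with $n$ arbitrarily large, and using \eqref{Pbar}, we obtain the proposition.
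\end{proof}

Averaging over the cells now shows that the solution would have to lose its energy, which the transported momentum does not allow.

\begin{proposition}\label{p:signs}
A uniformly continuous $m_0\in C_b$ which satisfies \eqref{S} is not global.
\end{proposition}

\begin{proof}
Suppose that it is. For each cell let $e(s)\coloneqq\int_I(p^2+q^2)J\dd\alpha$. We claim that
\begin{equation}\label{a-e}
a(s)^2\leq C(1+e(s)).
\end{equation}
Use the variable $x$ on $X(I,s)$. If this interval has length at most $1$, then \eqref{a-e} follows from the Cauchy--Schwarz inequality. Otherwise its last unit subinterval contains a point $x_1$ with $|p(x_1)|\leq\sqrt{e}$. The integral of $|p|$ to the right of $x_1$ is at most $\sqrt e$. The integral to the left of $x_1$ is at most $\sqrt e+C$, because $|p|\leq|p|_x+|m|$. The argument for $q$ is symmetric.

Let $\langle\,\cdot\,\rangle$ be a Banach limit with respect to the index of the cell. It is a positive, normalized, shift-invariant linear functional on bounded sequences, and it satisfies H\"older's inequality. For fixed $t$ all the sequences below are bounded, and $\langle\int_Ib_\alpha\dd\alpha\rangle=0$ for every bounded Lipschitz function $b$. By \eqref{lagr},
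\begin{gather*}
J=1+(X-\alpha)_\alpha,\qquad(|p|+|q|)J\leq(|p|-|q|)_\alpha+2|m_0|,\\
(p^2+q^2)J=\tfrac12(p^2-q^2)_\alpha+2m_0p-J_t.
\end{gather*}
Consequently
\begin{equation}\label{means}
\langle\ell(t)\rangle\leq C,\quad\Bigl\langle\int_0^t\ell\dd s\Bigr\rangle+\langle A(t)\rangle\leq Ct,\quad\mathcal E(t)\coloneqq\Bigl\langle\int_0^te\dd s\Bigr\rangle=2\Bigl\langle\int_Im_0P\dd\alpha\Bigr\rangle.
\end{equation}

Proposition~\ref{p:cell} with $\eps=1$ and \eqref{ell} give $\mathcal E(t)\leq Ct$ for large $t$. By \eqref{a-e}, $A^2\leq Ct(t+\int_0^te\dd s)$, so $\langle A^2\rangle\leq Ct^2$. Using \eqref{ell} once more,
\[
\langle\ell\sqrt A\,\rangle\leq C\langle\ell^{1/2}A^{3/4}\rangle\leq C\langle\ell\rangle^{1/2}\langle A^2\rangle^{3/8}\leq Ct^{3/4}.
\]
Now Proposition~\ref{p:cell} with arbitrary $\eps$ shows that
\begin{equation}\label{E-small}
\mathcal E(t)=\mathrm o(t),\qquad t\to+\infty.
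\end{equation}

On the other hand, $W_\alpha=\int_0^t(p+q)J\dd s-2tm_0$. In each cell let $\xi\geq0$ be a translate of one fixed nonzero $C^1$ function, supported in the second interval of \eqref{three}. There $|W|\leq(J+1)/\delta$, so
\[
ct\leq2t\int\xi m_0\dd\alpha=\int_0^t\!\!\int\xi(p+q)J\dd\alpha\dd s+\int\xi'W\dd\alpha\leq C\Bigl(\int_0^te\dd s\int_0^t\ell\dd s\Bigr)^{1/2}+C\ell(t).
\]
Averaging and using \eqref{means}, we get $ct\leq C\sqrt{t\,\mathcal E(t)}+C$. This contradicts \eqref{E-small}.
\end{proof}

\subsection{From the two cases back to general data}

We can now prove the main result.

\begin{theorem}[wave breaking]\label{th:main}
Let $m_0\in C_b^{0,\gamma}$, $0<\gamma\leq1$, satisfy \eqref{NB}. If $m_0(x_0)=0$ for some $x_0\in\R$, then the solution of \eqref{mCH} breaks in finite time. Moreover, if $m_0$ is global, then $\inf_{x\leq b}|m_0(x)|>0$ for every $b\in\R$.
\end{theorem}

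\begin{proof}
Let $\mathcal G$ be the set of global functions in $C_b^{0,\gamma}$ that satisfy \eqref{NB}. If $m_0\in\mathcal G$ and $x_n\to-\infty$, then a subsequence of $m_0(\cdot+x_n)$ converges locally uniformly. Its limit belongs to $\mathcal G$ by Proposition~\ref{p:limit}.

\smallskip\noindent\emph{Step} (i). Suppose that $m_0\in\mathcal G$ does not change sign on some left half-line; say $m_0\geq0$ there. We claim that $m_0$ has no zeros. Otherwise there is $b$ such that $m_0\geq0$ on $(-\infty,b]$ and $m_0(b)=0$. Translate $b$ to the origin. By \eqref{NB}, a positive multiple of $m_0$ satisfies \eqref{H} for some $R$. This contradicts Theorem~\ref{th:lower}.

\smallskip\noindent\emph{Step} (ii). Suppose that some $m_0\in\mathcal G$ has a zero. By Step (i), its zeros are unbounded below. Proposition~\ref{p:signs}, applied to translates of $m_0$, gives for each $n$ an interval of length $n$ in $(-\infty,-n]$ on which either $m_0>-1/n$ throughout or $m_0<1/n$ throughout. Let $x_n$ be its midpoint. Along a subsequence, $m_0(\cdot+x_n)$ converges to an element of $\mathcal G$ that does not change sign, and so has no zeros by Step (i). Along this subsequence, the distance from $x_n$ to the zeros of $m_0$ tends to infinity.

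Let $b_n$ be the first zero of $m_0$ to the right of $x_n$. Then $b_n\to-\infty$ and $b_n-x_n\to\infty$. Any limit of $m_0(\cdot+b_n)$ belongs to $\mathcal G$, does not change sign on $(-\infty,0]$, and vanishes at $0$. This contradicts Step (i).

\smallskip\noindent\emph{Step} (iii). We have shown that no element of $\mathcal G$ has a zero. If $m_0\in\mathcal G$ and $m_0(x_n)\to0$ with $x_n\to-\infty$, then a limit of $m_0(\cdot+x_n)$ would be an element of $\mathcal G$ vanishing at $0$. This proves the last assertion.
\end{proof}

\begin{remark}
In particular, if $u_0-1\in H^s(\R)$, $s>\frac52$, and the solution is global, then $\inf m_0>0$. The sign assumption in \cite{BKS20,BKS22,YTL22,XYZ23} therefore excludes no global solution.
\end{remark}

\begin{remark}\label{rem:positive}
Positivity is not sufficient. The functions $m_0(x)=1-(1-\eta)\eul^{-x^2}$, $0<\eta<1$, are positive, are uniformly Lipschitz, and satisfy \eqref{H} with $R=\sqrt\pi$. By Theorem~\ref{th:lower}, the solution breaks for all small $\eta$. These data are solitonless. Indeed, a nonzero $L^2$ solution of \eqref{lax} below satisfies $4\|\Phi_x\|_2^2+\|\Phi\|_2^2=|\lambda|^2\|m_0\Phi\|_2^2$, which is impossible in the gap $|\lambda|<1$. Thus the global existence statement \cite[Theorem 1.1]{YFL22}, made for all positive momenta with $m_0-1$ in a weighted Sobolev space, needs a further hypothesis.
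\end{remark}

\section{Large-time analysis of the periodic problem}\label{sec:4}

Let $m_0\in H^1(\R/L\Z)$. By Theorem~\ref{th:main}, only momenta without zeros remain to be studied. For these, the spatial Lax equation
\begin{equation}\label{lax}
\Phi_x=\frac12\begin{pmatrix}-1&\lambda m_0\\-\lambda m_0&1\end{pmatrix}\Phi
\end{equation}
is a self-adjoint problem. Its periodic and antiperiodic eigenvalues are $\pm\lambda_j$, where $0<\lambda_0<\lambda_1\leq\lambda_2<\lambda_3\leq\dots$. Define
\begin{equation}\label{Lambda}
\Lambda\coloneqq\lambda_0-\sum_{n\geq1}(\lambda_{2n}-\lambda_{2n-1}).
\end{equation}
The scaling $m_0\mapsto am_0$ divides all the $\lambda_j$ by $|a|$. So we may assume that $m_0>0$ and $\int_0^Lm_0=1$.

\subsection{Linearization of the flow}

We use the reciprocal and Miura transformations of the mCH equation; see \cite{Ma13,K16}. Put $y\coloneqq\int_0^\alpha m_0$ and $r\coloneqq1/m(X,t)=1/m_0+W$. As a function of $y$, $r$ describes a $C^1$ curve in
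\[
\mathcal R\coloneqq\Bigl\{r\in H^1(\T):\int_0^1r\dd y=L\Bigr\}.
\]
The map $m_0\mapsto r(\cdot,0)$ is a homeomorphism from the normalized data onto the open set $\{r\in\mathcal R:r>0\}$. Equations \eqref{lagr} become
\begin{equation}\label{r-flow}
r_t=p-q,\qquad p_y=rp-1,\qquad q_y=1-rq,
\end{equation}
and \eqref{lax} becomes the case $z=0$ of the Dirac system
\begin{equation}\label{dirac}
\Phi_y=\frac12\begin{pmatrix}-r&\lambda+z\\-\lambda+z&r\end{pmatrix}\Phi.
\end{equation}
For $z=0$, the components $\Phi_2$ and $\Phi_1$ solve Hill's equation $-\phi''+V_\pm\phi=\frac14\lambda^2\phi$, with $V_+$ and $V_-$ respectively, where $V_\pm\coloneqq\frac14r^2\pm\frac12r_y$. These two Hill operators are nonnegative and have the same discriminant as \eqref{dirac}. All of this makes sense for every $r\in\mathcal R$, of any sign. We denote by $\Iso(r)$ the set of elements of $\mathcal R$ with the same eigenvalues $\lambda_j$ as $r$.

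We need the Birkhoff coordinates for Hill operators \cite{KP03}. Let $L_0^2$ be the space of real potentials in $L^2(\T)$ with zero mean. For $V\in L_0^2$, let $\Delta(E)$ be the discriminant of $-\partial_y^2+V$, let $\Gamma_n$ be its $n$th spectral gap, and put $h(E)\coloneqq\arcosh|\Delta(E)/2|$ for real $E$ outside the bands.
\begin{enumerate}[(A)]
\item
There is a real-analytic diffeomorphism $V\mapsto(\zeta_n)_{n\geq1}$ from $L_0^2$ onto the space of complex sequences with $\sum n|\zeta_n|^2<\infty$. It is canonical for the Poisson structure $\partial_y$, and $I_n\coloneqq\frac12|\zeta_n|^2=\frac2\pi\int_{\Gamma_n}h\dd E$. The isospectral sets are exactly the tori on which all the $I_n$ are constant.
\end{enumerate}

\begin{proposition}\label{p:linear}
There is a homeomorphism $r\mapsto(\zeta_n)$ from $\mathcal R$ onto the sequence space in \textup{(A)} which maps the sets $\Iso(r)$ onto the tori. Along a solution of \eqref{mCH}, $\zeta_n(t)=\eul^{\ii\nu\omega_nt}\zeta_n(0)$, where the real numbers $\nu\neq0$ and $\omega_n$ depend only on the torus. The $r$ for which the $\omega_n$ are rationally independent form a residual subset of $\mathcal R$.
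\end{proposition}

\begin{proof}
Below the spectrum of $V\in L_0^2$, the function $h$ decreases from $\infty$ to $0$ with $h'<0$. So the equation $h(-\mathcal H)=L/2$, with $-\mathcal H$ below the spectrum, defines a real-analytic function $\mathcal H(V)$, constant on isospectral sets. Let $\phi$ be the positive Floquet solution at $E=-\mathcal H$ with multiplier $\eul^{L/2}$. Then $V\mapsto2\phi'/\phi$ is a continuous inverse of the map $r\mapsto V\coloneqq V_+-\int_0^1V_+$ from $\mathcal R$ to $L_0^2$, and $V_+=V+\mathcal H$. Composition with (A) gives the homeomorphism.

By \eqref{r-flow}, $V_t=p_y$ and $p=\phi^2\int_y^\infty\phi^{-2}$. Thus $p$ is the diagonal Green's function of $-\partial_y^2+V$ at $E=-\mathcal H$; flows of this form are used in \cite{KV19}. The standard variational formula $\delta h=\int_0^1p\,(\delta V-\delta E)\dd y$ gives
\[
V_t=h'(-\mathcal H)\,\partial_y\nabla\mathcal H.
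\]
By (A), the actions are conserved and the flow is linear, with $\omega_n=\partial\mathcal H/\partial I_n$ and $|\nu|=|h'(-\mathcal H)|$. The $\omega_n$ are real-analytic on $L_0^2$. By Baire's theorem, it remains to show that no nontrivial combination $\sum_{n\leq N}j_n\omega_n$, $j_n\in\Z$, vanishes identically.

Consider the potentials with $\zeta_n=0$ for $n>N$. Let $k(E)$ be the quasimomentum \cite{MO75}, $\Delta=2\cos k$. It maps the upper half-plane into the first quadrant, is real on the bands, equals $\ii h$ below the spectrum, and equals $\pi n+\ii h$ on $\Gamma_n$. Moreover, $k^2=E+\mathrm o(1)$ at infinity. So $k^2+L^2/4$ is a Herglotz function, which vanishes at $E=-\mathcal H$, and its exponential representation is
\[
\ln\frac{k(E)^2+L^2/4}{E+\mathcal H}=\frac1\pi\sum_{n\leq N}\int_{\Gamma_n}\frac{\vartheta_n(h(E'))}{E'-E}\dd E',\quad\vartheta_n(h)\coloneqq\arctan\frac{h+\frac L2}{\pi n}+\arctan\frac{h-\frac L2}{\pi n}.
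\]
Comparing the terms of order $1/E$, we get $\mathcal H=\frac14L^2+\frac1\pi\sum_{n\leq N}\int_{\Gamma_n}\vartheta_n(h)\dd E$. Here $\vartheta_n(h)=a_nh+b_nh^3+\mathrm O(h^5)$, where $a_n>0$ and $b_n$ is a positive multiple of $3L^2-4\pi^2n^2$.

As $V\to0$, on $\Gamma_n=[E_n^-,E_n^+]$ we have $h=\frac{1+\mathrm o(1)}{2\pi n}\sqrt{(E-E_n^-)(E_n^+-E)}$ uniformly, because $\Delta\to2\cos\sqrt E$ locally uniformly in the complex plane. Therefore
\[
\mathcal H=\tfrac14L^2+\sum_{n\leq N}\bigl(\tfrac12a_nI_n+c_nb_nI_n^2\bigr)+\mathrm o(|I|^2),\qquad c_n>0.
\]
Being analytic and constant on tori, $\mathcal H$ is analytic in $I_1,\dots,I_N$ near $0$. Hence $\omega_n=\frac12a_n+2c_nb_nI_n+\mathrm O(|I|^2)$. If $\sum j_n\omega_n\equiv0$, then $\sum j_na_n=0$ and $j_nb_n=0$ for each $n$. At most one $b_n$ vanishes, so all the $j_n$ are zero.
\end{proof}

\subsection{The range of $r$ on an isospectral torus}

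For real $r,z\in H^1(\T)$, let $[\lambda_n^-,\lambda_n^+]$, $n\in\Z$, be the spectral gaps of \eqref{dirac}, including the collapsed ones. Each contains exactly one eigenvalue $\mu_n$ of the problem with $\Phi_1=\Phi_2$ at $y=0$ and $y=1$. We use the following classical facts \cite{GG93,GK14}, written in our normalization.
\begin{enumerate}[(A)]
\setcounter{enumi}{1}
\item
The gap lengths are summable, and $r(0)=\sum_{n\in\Z}\bigl(\mu_n-\frac12(\lambda_n^-+\lambda_n^+)\bigr)$.
\item
Among the pairs of real $H^1$ potentials with the same discriminant as $(r,z)$, exactly one has $\mu_n=\lambda_n^+$ for all $n$.
\end{enumerate}

\begin{proposition}\label{p:range}
Every $r\in\mathcal R$ satisfies $\Lambda\leq r(y)\leq2\lambda_0-\Lambda$ for all $y$. Some element of $\Iso(r)$ takes the value $\Lambda$ at $y=0$.
\end{proposition}

\begin{proof}
For $z=0$ the gaps are $[-\lambda_0,\lambda_0]$ and $\pm[\lambda_{2n-1},\lambda_{2n}]$. Half of their total length is $2\lambda_0-\Lambda$. So the upper bound is (B), applied to the translates of $r$.

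The lower bound comes from a B\"acklund transformation (compare \cite{WLM20}). Let $\Phi$ be a nonzero real periodic solution of \eqref{dirac} with $z=0$ and $\lambda=\lambda_0$. Its components are periodic ground states for $V_\mp$, so they have no zeros. The ratio $v\coloneqq\Phi_1/\Phi_2$ satisfies
\begin{equation}\label{ratio}
r=\tfrac12\lambda_0(v+v^{-1})-v_y/v,
\end{equation}
so $v$ has the sign of $\int_0^1r$. Write $v=\eul^\theta$. Then $r=\lambda_0\cosh\theta-\theta_y$, and we define $\hat r\coloneqq\lambda_0\cosh\theta+\theta_y\in\mathcal R$. With $\eta\coloneqq\frac12(\lambda_0\sinh\theta+\theta_y)$, the potentials $V_+$ of $r$ and of $\hat r$ are
\[
\tfrac14\lambda_0^2+\eta^2-\eta_y\qquad\text{and}\qquad\tfrac14\lambda_0^2+\eta^2+\eta_y.
\]
The two Hill operators are intertwined by $\partial_y+\eta$, so $\hat r\in\Iso(r)$. The upper bound for $\hat r$ now gives $r=2\lambda_0\cosh\theta-\hat r\geq\Lambda$.

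Finally, let $(r^*,z^*)$ be the pair that (C) associates with $(r,0)$. By (B), it is the only pair with this discriminant whose first component equals $2\lambda_0-\Lambda$ at $y=0$. Changing the sign of $\Phi_2$ in \eqref{dirac} replaces $(\lambda,z)$ by $(-\lambda,-z)$. Hence the discriminant of $(r,0)$ is even in $\lambda$, and it is also the discriminant of $(r^*,-z^*)$. By uniqueness, $z^*=0$. The value of the discriminant at $\lambda=0$ gives $\int_0^1r^*=\pm L$. Since $\mu_0=\lambda_0$, the ratio $v$ of $r^*$ has $v(0)=1$. By \eqref{ratio}, $r^*\in\mathcal R$, and its transform satisfies $\hat r^*(0)=2\lambda_0-r^*(0)=\Lambda$.
\end{proof}

Together with Theorem~\ref{th:main}, the last two propositions give the following criterion.

\begin{theorem}[periodic data]\label{th:periodic}
For $m_0\in H^1(\R/L\Z)$ the following are equivalent.
\begin{enumerate}[\rm(i)]
\item
All momenta in some neighborhood of $m_0$ in $H^1(\R/L\Z)$ are global.
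\item
$m_0$ has no zeros and $\sum_{n\geq1}(\lambda_{2n}-\lambda_{2n-1})<\lambda_0$, that is, $\Lambda>0$.
\end{enumerate}
In this case $(2\lambda_0-\Lambda)^{-1}\leq|m(x,t)|\leq\Lambda^{-1}$ for all $x\in\R$ and $t\geq0$. If $m_0$ has no zeros, its frequencies $\omega_n$ are rationally independent, and $\Lambda<0$, then the solution breaks in finite time.
\end{theorem}

\begin{proof}
The compact group of rotations $\zeta_n\mapsto\eul^{\ii s_n}\zeta_n$ acts continuously on $\mathcal R$, and its orbits are the sets $\Iso(r)$. By Proposition~\ref{p:range}, $\Lambda(r)=\min_U(Ur)(0)$, where $U$ runs over this group. Hence $\Lambda$ is continuous and (ii) is an open condition. Under (ii), Propositions~\ref{p:linear} and~\ref{p:range} give the stated bounds on $[0,T^*)$, so $T^*=\infty$. Thus (ii) implies (i).

If the $\omega_n$ are rationally independent and the solution is global, then the positive functions $r(\cdot,t)$, $t\geq0$, are dense in their torus, by Kronecker's theorem. This forces $\Lambda\geq0$ and proves the last assertion.

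Suppose that (ii) fails. If $m_0\not\equiv0$ has a zero, then it is not global, by Theorem~\ref{th:main} with $\gamma=\frac12$. The function $m_0\equiv0$ is a limit of such data. There remains the case $r_0\coloneqq r(\cdot,0)>0$, $\Lambda\leq0$. Choose a rotation $U$ with $(Ur_0)(0)\leq0$. By Proposition~\ref{p:linear}, there are $r_j\to Ur_0$ in $\mathcal R$ with $r_j(0)<0$ and rationally independent frequencies. The functions $U^{-1}r_j$ converge to $r_0$, so they are positive for large $j$. They have the same frequencies as $r_j$, and $\Lambda<0$. The corresponding momenta converge to $m_0$ and are not global, so (i) fails.
\end{proof}

\begin{remark}
By Theorem~\ref{th:main} and Proposition~\ref{p:linear}, every nonzero global periodic solution with $m_0\in H^1$ is almost periodic in time when written in the variables $(y,t)$.
\end{remark}

\begin{remark}
Theorem~\ref{th:periodic} does not decide whether an individual momentum without zeros is global when $\Lambda=0$, or when $\Lambda<0$ and the frequencies are resonant. It shows that such a momentum is a limit of data that break. On the line, Theorems~\ref{th:lower} and~\ref{th:main} give necessary conditions for global existence, and we do not claim a converse.
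\end{remark}

\end{document}
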